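\documentclass[aps,twocolumn,prb,floatfix,10pt]{revtex4}
\usepackage{amssymb,amsmath}
\def\mb{\mathbf}
\def\la{\langle}
\def\ra{\rangle}
\begin{document}

\title{Optimal lifetime bounds on the shear viscosity of bosonic and fermionic superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the quasi-particle lifetime implies for the ratio of shear viscosity to entropy density, $\eta/s$. Boyack, Guo and Levin found $\eta/s\propto T/\gamma$ in Bogoliubov and BCS superfluids at low temperature, using a one-loop Kubo formula with a phenomenological decay rate $\gamma$. We use the full linearized Boltzmann equation and leave the spectrum, the collision kernel and the temperature arbitrary. For collisions involving at most four quasi-particles we prove $\eta/s\geq(s/c)\,T/(5\bar\gamma)$, where $c$ is the quasi-particle heat capacity and $\bar\gamma$ is the mean decay rate. For every isotropic increasing spectrum and every temperature this bound is attained. For such spectra, binary collisions with a given lifetime produce exactly the viscosities from one third of the one-loop value upwards. In BCS superfluids with any gap function the optimal fraction is one quarter. For Beliaev--Landau collisions of arbitrary amplitude, we bound $\eta$ on both sides at every temperature in terms of a single transport rate. These results exclude near-perfect fluidity in the BCS-BEC crossover as long as the excitations carrying the entropy are long lived.
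\end{abstract}
\maketitle

\section{Introduction}

Since Kovtun, Son and Starinets (KSS) conjectured that $\eta/s\geq1/4\pi$ \cite{KSS}, it has been common to regard a small $\eta/s$ as a sign that quasi-particles have ceased to exist. (We set $\hbar=k_B=1$.) The reasoning rests on the kinetic estimate $\eta/s\sim T/\gamma$, where $\gamma$ is the inverse lifetime \cite{KSS,DG}.

Boyack, Guo and Levin (BGL) tested this estimate in superfluids \cite{BGL}. At low temperature they obtained
\begin{align}\label{eq:BGL}
\frac{\eta^B}{s^B}=\frac15\frac{T}{\gamma},\qquad
\frac{\eta^F}{s^F}=\frac4{15}\left(\frac{E_F}{\Delta}\right)^2\frac{T}{\gamma}
\end{align}
for Bogoliubov bosons and BCS fermions. They concluded that both are imperfect fluids, and they proposed that superfluids near unitarity escape this conclusion. Their calculation takes $\gamma$ to be independent of momentum and omits vertex corrections. These corrections are of the same order as the terms kept, and their sum is the gain term of the linearized Boltzmann equation \cite{Eliashberg,Jeon}.

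For specified interactions much more is known. The Fermi liquid is exactly solvable \cite{Brooker}, as is the low temperature limit of $^3$He-B \cite{Pethick}. Collisions among phonons have been studied in $^4$He \cite{Maris,Benin,Gurevich} and in the unitary gas \cite{Rupak,Mannarelli}, and the dilute Bose gas has been treated in Refs.~\cite{KD,Nikuni}. Once a kernel is given, variational methods bound $\eta$ from both sides \cite{Ziman,JSW}. Case-by-case comparisons show that the error of the relaxation time formula depends on the kernel \cite{Wiranata}.

Statements that hold for all kernels are rarer. Gavassino proved upper bounds on $\eta$ in terms of the slowest non-hydrodynamic relaxation time \cite{Gavassino}, which is a collective property and not a lifetime. Lower bounds have been discussed by inserting a minimal collision time into the elementary kinetic formula \cite{Nussinov}, and from spectral representations, which allow no universal constant \cite{Jakovac}. We know of no earlier determination of the smallest viscosity compatible with a given spectrum and lifetime.

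In this paper we find that minimum. It turns the statement that long-lived quasi-particles make an imperfect fluid into an inequality with a best possible constant. We also identify the rate that must replace $\gamma$ in a Bogoliubov superfluid. All results concern the linearized Boltzmann equation, which describes the regime $\gamma\ll T$. They are not claims about strongly damped fluids.

\section{Theory}

We consider any number of bosonic and fermionic branches in three dimensions, with spin states counted as branches. Each has an energy $E(\mb k)>0$, a velocity $\mb v=\nabla E$, and an equilibrium occupation $n(E)$. The energy is continuous and piecewise smooth, and it grows fast enough at large $k$ that boundary terms vanish. Define
\begin{align}
\la f,g\ra=\sum_{\rm branches}\int\!\frac{d^3k}{(2\pi)^3}\left(-\frac{\partial n}{\partial E}\right)fg,
\quad S=\mb k\cdot\mb v .
\end{align}
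The entropy $\varsigma$ of one mode obeys $d\varsigma=(E/T)\,dn$. Writing $\int\varsigma=-\frac13\int\mb k\cdot\nabla\varsigma$ gives
\begin{align}\label{eq:thermo}
Ts=\tfrac13\la S,E\ra,\qquad Tc=\la E,E\ra,
\end{align}
where $c=T\,\partial s/\partial T$ at fixed spectrum.

A collision has $p$ incoming legs ($\sigma_i=1$) and $q$ outgoing legs ($\sigma_i=-1$), with $N=p+q$ and $\sum_i\sigma_iE_i=0$. Let $dW$ be the equilibrium number of collisions per unit time and volume. It contains the transition probability, coherence factors and statistical factors. By a \emph{kernel} we mean any positive measure $dW$ that is invariant under reversing the collision, as detailed balance requires.

For $\delta n=(-\partial n/\partial E)\chi$, the linearized collision operator $L$ and the decay rate $\gamma(\mb k)$ are given by \cite{Ziman}
\begin{align}
\label{eq:L}\la\chi,L\chi\ra&=\frac1{2T}\int dW\Big(\sum_i\sigma_i\chi_i\Big)^2,\\
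\label{eq:gamma}\la\chi,\gamma\chi\ra&=\frac1{2T}\int dW\sum_i\chi_i^2 .
\end{align}
Thus $\gamma$ is the on-shell damping rate of one mode. The cross terms in Eq.~(\ref{eq:L}) are the vertex corrections.

Let $\Pi_{ab}$ be the symmetric traceless part of $k_av_b$. The viscosity is $\eta=\frac1{10}\la\Pi_{ab},L^{-1}\Pi_{ab}\ra$, with repeated indices summed. Equivalently, by Kohler's principle \cite{Ziman},
\begin{align}\label{eq:Kohler}
10\,\eta=\sup_\chi\big[2\la\Pi_{ab},\chi_{ab}\ra-\la\chi_{ab},L\chi_{ab}\ra\big].
\end{align}
The value $+\infty$ is allowed. In an anisotropic fluid, $\eta$ is the average over orientations of the shear strain. We also define
\begin{align}\label{eq:eta1}
\eta_1[\gamma]=\tfrac1{15}\la S,S/\gamma\ra,\qquad
\bar\gamma=\frac{\la E,\gamma E\ra}{\la E,E\ra}.
\end{align}
For an isotropic spectrum, $\eta_1$ is the one-loop viscosity. With constant $\gamma$ it reproduces the formulas of BGL. The mean rate $\bar\gamma$ weights each mode by its heat capacity.

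\subsection{Physical Picture}

A collision removes stress only to the extent that it changes the axes along which momentum is carried. Nearly collinear collisions shorten the lifetime while leaving the stress almost intact, so the lifetime cannot bound $\eta$ from above. The most effective collision turns a head-on pair through a right angle. It replaces the stress of the pair by a stress of opposite sign, and so relaxes the stress faster than $\gamma$, but only by a finite factor. This is why a lower bound exists.

\subsection{Overview of the Results}

\emph{(i) Any spectrum.} If all collisions have $N\leq4$, then at every temperature
\begin{align}\label{eq:main}
\boxed{\ \frac\eta s\geq\frac15\,\frac sc\,\frac{T}{\bar\gamma}\ }
\end{align}
For every isotropic spectrum with $dE/dk>0$ and every $T$, equality holds for some kernel that conserves energy and momentum. If collisions with up to $N>4$ legs occur, the bound holds with an extra factor $4/N$.

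Suppose that $E\leq S$ on every branch, as is true for any convex spectrum with $E(0)=0$. Then Eq.~(\ref{eq:thermo}) gives $c\leq3s$, and Eq.~(\ref{eq:main}) implies $\eta/s\geq T/(15\bar\gamma)$.

\emph{(ii) The range of vertex corrections.} If $S\geq0$ and $p,q\leq2$, then
\begin{align}\label{eq:third}
\eta\geq\tfrac13\,\eta_1[\gamma].
\end{align}
Fix any isotropic spectrum with $dE/dk>0$, any $T$, and any positive function $\gamma(k)$ with $\eta_1$ finite. Then every value in $[\eta_1/3,\infty)$ is the viscosity of some conserving $2\leftrightarrow2$ kernel with exactly that decay rate.

\emph{(iii) Fermionic superfluids.} For $N\leq4$ and either sign of $S$,
\begin{align}\label{eq:quarter}
\eta\geq\tfrac14\,\eta_1[\gamma].
\end{align}
Let $E^2=\xi^2+|\Delta(\hat{\mb k})|^2$, where $\xi=k^2/2m-E_F$ and $|\Delta|$ is any even function of direction, possibly with nodes. To leading order in $\max(T,|\Delta|)/E_F$, at any $T/T_C$,
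\begin{align}\label{eq:BCS}
\frac\eta s\geq\frac{E_F^2\,T}{15\,\la E^2\gamma\ra_s},\qquad
\la g\ra_s\equiv\frac{\la\xi,g\,\xi\ra}{\la\xi,\xi\ra},
\end{align}
where $s$ is the fermionic entropy. To the same order, both Eq.~(\ref{eq:quarter}) and Eq.~(\ref{eq:BCS}) are attained for every gap function.

\emph{(iv) Bosonic superfluids.} Let $E^2=\epsilon(\epsilon+2\mu)$ with $\epsilon=k^2/2m$. Consider Beliaev--Landau collisions $\mb k_0\leftrightarrow\mb k_1+\mb k_2$ with any rotation invariant amplitude. Let $\theta_{ij}$ be the angle between legs $i$ and $j$. For distinct $i,j,l$, give leg $i$ the weight
\begin{align}\label{eq:w}
w_i=\frac{\sin^2\theta_{ij}\,\sin^2\theta_{il}}
{1+\cos^2\theta_{01}+\cos^2\theta_{02}+\cos^2\theta_{12}} .
\end{align}
Define a transport rate $\gamma_\perp(k)$ by replacing $\chi_i^2$ with $w_i\chi_i^2$ in Eq.~(\ref{eq:gamma}), and define its mean $\bar\gamma_\perp$ as in Eq.~(\ref{eq:eta1}). Then, for all $T/\mu$,
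\begin{align}\label{eq:sandwich}
\frac3{20}\,\frac sc\,\frac T{\bar\gamma_\perp}\leq\frac\eta s\leq\frac{\eta_1[\gamma_\perp]}{s}.
\end{align}
In terms of the ordinary decay rate,
\begin{align}\label{eq:Bog}
\frac\eta s\geq\frac65\,\frac sc\,\frac T{\bar\gamma}\geq\frac25\,\frac T{\bar\gamma}.
\end{align}
The constant $6/5$ is attained for the limiting spectrum $\mu=0$.

\subsection{Derivation of the Lower Bounds}

Let $t_{ab}=\sqrt{3/2}\,(\hat k_a\hat k_b-\delta_{ab}/3)$. These tensors are unit vectors in a five-dimensional space, and
\begin{align}\label{eq:t}
t_i\cdot t_j=P_2(\cos\theta_{ij})\geq-\tfrac12,\quad
|t_i-t_j|^2=3\sin^2\theta_{ij}.
\end{align}
For any spectrum, $\Pi\cdot t=\sqrt{2/3}\,S$. Substituting $\chi=\sqrt{2/3}\,f(\mb k)\,t$ in Eq.~(\ref{eq:Kohler}) gives
\begin{align}\label{eq:radial}
15\,\eta&\geq2\la S,f\ra-Q(f),\\
Q(f)&=\frac1{2T}\int dW\,|X|^2,\qquad X=\sum_i\sigma_if_it_i .\nonumber
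\end{align}

If the spectrum and kernel are isotropic, the supremum of Eq.~(\ref{eq:radial}) over radial $f$ equals $15\eta$. Indeed, the functional in Eq.~(\ref{eq:Kohler}) is then concave and rotation invariant, so averaging $\chi$ over rotations cannot lower it. A rotation covariant symmetric traceless tensor field has the form $f(k)\,t$.

Suppose that, for a given $f$, every collision satisfies
\begin{align}\label{eq:lambda}
|X|^2\leq\lambda\sum_if_i^2 .
\end{align}
Then $Q(f)\leq\lambda\la f,\gamma f\ra$ by Eq.~(\ref{eq:gamma}). Optimizing the normalization of $f$ gives
\begin{align}\label{eq:master}
15\,\eta\geq\frac{\la S,f\ra^2}{Q(f)}\geq\frac{\la S,f\ra^2}{\lambda\la f,\gamma f\ra}.
\end{align}
The unknown kernel now enters only through $\gamma$. It remains to find $\lambda$.

For $f\geq0$, let $F$ and $G$ be the sums of $f_i$ over the incoming and outgoing legs. Expanding $|X|^2$ and using Eq.~(\ref{eq:t}),
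\begin{align}\label{eq:FG}
|X|^2\leq F^2+G^2+FG .
\end{align}

To prove (i), take $f=E$. Energy conservation gives $F=G$, so $|X|^2\leq3F^2$. On the other hand,
\begin{align}
\sum_iE_i^2\geq F^2\Big(\frac1p+\frac1q\Big)\geq\frac{4F^2}{N}.
\end{align}
Hence $\lambda=3N/4$. For $N\leq4$, Eqs.~(\ref{eq:thermo}) and (\ref{eq:master}) give $15\eta\geq(3Ts)^2/(3Tc\bar\gamma)$, which is Eq.~(\ref{eq:main}). The case of larger $N$ follows in the same way.

To prove (ii), take $f=S/\gamma\geq0$. (If $\eta_1=\infty$, truncate $f$ and pass to the limit.) For $p,q\leq2$, Eq.~(\ref{eq:FG}) is at most $\frac32(F^2+G^2)\leq3\sum_if_i^2$. So $\lambda=3$, and Eq.~(\ref{eq:third}) follows.

For $f$ of either sign, the Cauchy--Schwarz inequality gives $\lambda=N$. With $f=S/\gamma$ this yields Eq.~(\ref{eq:quarter}).

In the BCS limit the density of states is constant and $S=2E_F\xi/E$. Integrating the mode entropy by parts in $\xi$ gives $Ts=\la\xi,\xi\ra$. For $f=\xi E$ we then have $\la S,f\ra=2E_FTs$ and $\la f,\gamma f\ra=Ts\la E^2\gamma\ra_s$. Equation~(\ref{eq:master}) with $\lambda=4$ is Eq.~(\ref{eq:BCS}).

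None of these steps uses momentum conservation, so elastic impurity scattering is included.

\subsection{Optimality}

Fix an isotropic increasing spectrum, a function $\gamma(k)$, and an angle $0<\theta\leq\pi/2$. On each branch allow only the collisions
\begin{align}
(\mb k,-\mb k)\to(\mb k',-\mb k'),\quad k'=k,\quad
\hat{\mb k}\cdot\hat{\mb k}'=\cos\theta .
\end{align}
They conserve energy and momentum. Give them the weight
\begin{align}\label{eq:extremal}
dW=\frac T2\,\gamma(k)\left(-\frac{\partial n}{\partial E}\right)\frac{d^3k}{(2\pi)^3}\,\frac{d\phi}{2\pi},
\end{align}
where $\phi$ is the azimuth of $\mb k'$ about $\mb k$. This measure is symmetric under $\mb k\leftrightarrow\mb k'$. All four legs have the same distribution, so Eq.~(\ref{eq:gamma}) returns the prescribed $\gamma(k)$.

For radial $f$ we have $X=2f(k)(t-t')$, and therefore $Q(f)=3\sin^2\theta\,\la f,\gamma f\ra$. The supremum in Eq.~(\ref{eq:radial}) is then
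\begin{align}
\eta=\frac{\eta_1[\gamma]}{3\sin^2\theta}.
\end{align}
Varying $\theta$ covers $[\eta_1/3,\infty)$, which completes (ii).

Next choose $\theta=\pi/2$ and $\gamma=\gamma_0S/E$. Equation~(\ref{eq:thermo}) gives $\eta=Ts/(15\gamma_0)$ and $\bar\gamma=3\gamma_0s/c$. This is equality in Eq.~(\ref{eq:main}), which completes (i).

For a BCS spectrum, label the states by $(\xi,\hat{\mb k})$ and allow only
\begin{align}
(\xi,\hat{\mb k}),\,(\xi,-\hat{\mb k})\to(-\xi,\hat{\mb k}),\,(-\xi,-\hat{\mb k}).
\end{align}
Use the weight (\ref{eq:extremal}), with $\gamma$ even in $\xi$ and in $\hat{\mb k}$. Energy and momentum are again conserved. If $\chi$ is odd in $\xi$ and even in $\hat{\mb k}$, then $\sum_i\sigma_i\chi_i=4\chi$, and Eq.~(\ref{eq:L}) gives $L\chi=4\gamma\chi$. The leading order stress $\Pi\propto(\xi/E)\,t$ has this symmetry, so $\eta=\eta_1/4$. The choice $\gamma\propto1/E^2$ gives equality in Eq.~(\ref{eq:BCS}), which completes (iii).

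These extremal kernels are singular, and we do not claim that a particular atomic interaction realizes them. Smooth amplitudes nevertheless come close. The proof of Eq.~(\ref{eq:third}) does not use $E>0$, so it applies to a normal Fermi liquid. There the exact solution \cite{Brooker} is
\begin{align}
\frac\eta{\eta_1}=\frac3{\pi^2}\sum_{j\geq0}\frac{4j+3}{a_j(a_j-\lambda_\eta)},\quad a_j=(j+1)(2j+1),
\end{align}
where $-2<\lambda_\eta<1$ is an angular average of the scattering probability. As the scattering concentrates on head-on, right-angle collisions, $\lambda_\eta\to-2$. The ratio then falls to about $0.375$, compared with our bound of $1/3$.

\subsection{Bosonic Three-Quasi-particle Collisions}

The Bogoliubov spectrum is increasing and strictly convex, so the three momenta form a nondegenerate triangle. For a direction at angle $\varphi$ in its plane, we may represent
\begin{align}\label{eq:plane}
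t(\varphi)=\Big(\tfrac{\sqrt3}2\cos2\varphi,\ \tfrac{\sqrt3}2\sin2\varphi,\ \tfrac12\Big),
\end{align}
since this reproduces the inner products in Eq.~(\ref{eq:t}).

\emph{Upper bound.} For each leg $i$, define
\begin{align}
U_i=\Big(-\tfrac{\cos(\varphi_j+\varphi_l)}{\sqrt3},\ -\tfrac{\sin(\varphi_j+\varphi_l)}{\sqrt3},\ \cos\theta_{jl}\Big).
\end{align}
Then $U_i\cdot t(\varphi)=\sin(\varphi-\varphi_j)\sin(\varphi-\varphi_l)$, which vanishes on the other two legs. The Cauchy--Schwarz inequality applied to $U_i\cdot X$ gives
\begin{align}
f_i^2\sin^2\theta_{ij}\sin^2\theta_{il}\leq\big(\tfrac13+\cos^2\theta_{jl}\big)|X|^2 .
\end{align}
Summing over $i$, we find $\sum_iw_if_i^2\leq|X|^2$. Hence $Q(f)\geq\la f,\gamma_\perp f\ra$ for every $f$, and the supremum of Eq.~(\ref{eq:radial}) is at most $\la S,S/\gamma_\perp\ra$. This is the upper bound in Eq.~(\ref{eq:sandwich}). It holds for any isotropic spectrum, and it survives the addition of other collisions, which can only lower $\eta$.

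\emph{Lower bound.} Take $f=E$. Let $u_i=E_i/k_i$, and let $R$ be the circumradius of the triangle. The sine rule reads $k_i=2R\sin\theta_{jl}$. It follows that
\begin{align}
h&\equiv k_1\sin\theta_{01}=k_2\sin\theta_{02},\nonumber\\
K&\equiv h\sin\theta_{12}=k_i\sin\theta_{ij}\sin\theta_{il}\quad(i=0,1,2).
\end{align}
Place the legs at $\varphi_0=0$, $\varphi_1=\theta_{01}$ and $\varphi_2=-\theta_{02}$. The third component of $X$ vanishes by energy conservation. The first two form the complex number
\begin{align}
&\tfrac{\sqrt3}2\big[E_1(1-e^{2i\varphi_1})+E_2(1-e^{2i\varphi_2})\big]\nonumber\\
&\qquad=-i\sqrt3\,h\,(u_1e^{i\varphi_1}-u_2e^{i\varphi_2}).
\end{align}
Therefore
\begin{align}\label{eq:XE}
|X|^2=3h^2\big(u_1^2+u_2^2-2u_1u_2\cos\theta_{12}\big).
\end{align}

There is a unique vector $\mb V$ in the plane with $\mb V\cdot\mb k_1=E_1$ and $\mb V\cdot\mb k_2=E_2$. By the conservation laws, $\mb V\cdot\mb k_0=E_0$ as well. Thus $u_i=V\cos\beta_i$, where $\beta_i$ is the angle from $\mb V$ to $\mb k_i$. The bracket in Eq.~(\ref{eq:XE}) equals $V^2\sin^2\theta_{12}$, so
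\begin{align}\label{eq:XV}
|X|^2=3K^2V^2 .
\end{align}

We now use the form of the spectrum, $u_i^2=\mu/m+k_i^2/4m^2$. It states that
\begin{align}\label{eq:const}
V^2\cos^2\beta_i-\frac{R^2}{m^2}\sin^2(\beta_j-\beta_l)=\frac\mu m
\end{align}
for all three legs. Put $z_i=e^{2i\beta_i}$ and $Z=z_0+z_1+z_2$. Expanding $|Z-z_i|^2=|z_j+z_l|^2$ gives
\begin{align}
\mathrm{Re}\,z_j\bar z_l=\tfrac12(|Z|^2-1)-\mathrm{Re}\,Z\bar z_i .
\end{align}
Equation~(\ref{eq:const}) therefore implies that $\mathrm{Re}[(V^2-R^2Z/m^2)\bar z_i]$ is independent of $i$. The $z_i$ are three distinct points on a circle and cannot lie on one line. Consequently
\begin{align}\label{eq:rho}
Z=\rho\equiv m^2V^2/R^2,\qquad0<\rho\leq3 .
\end{align}

This single number fixes both angular sums that we need:
\begin{align}\label{eq:sums}
\sum_iu_i^2=V^2\,\frac{3+\rho}2,\quad
1+\sum_{j<l}\cos^2\theta_{jl}=\frac{7+\rho^2}4 .
\end{align}
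The numerator of $E_i^2w_i$ is $u_i^2K^2$. Equations~(\ref{eq:XV}) and (\ref{eq:sums}) then give
\begin{align}
\frac{|X|^2}{\sum_iw_iE_i^2}=\frac{3(7+\rho^2)}{2(3+\rho)}\leq4,
\end{align}
where the inequality is equivalent to $(3\rho+1)(\rho-3)\leq0$. Thus $Q(E)\leq4Tc\bar\gamma_\perp$. The first inequality in Eq.~(\ref{eq:master}) now gives the lower bound in Eq.~(\ref{eq:sandwich}).

\emph{The ordinary decay rate.} Since $k^2/E$ is nondecreasing, $k_i^2/k_0^2\leq E_i/E_0$ for $i=1,2$. Adding these inequalities shows that $\cos\theta_{12}\geq0$. The sine rule also gives $\sin^2\theta_{01}\leq k_2^2/k_0^2\leq E_2/E_0$, and likewise with $1\leftrightarrow2$. From Eq.~(\ref{eq:XE}),
\begin{align}
|X|^2&\leq3\big(E_1^2\sin^2\theta_{01}+E_2^2\sin^2\theta_{02}\big)\nonumber\\
&\leq3E_1E_2\leq\tfrac12\sum_iE_i^2 .
\end{align}
So $\lambda=1/2$ in Eq.~(\ref{eq:master}). Together with $c\leq3s$, this proves Eq.~(\ref{eq:Bog}).

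To see that $6/5$ is attained at $\mu=0$, allow only collisions with $E_1=E_2$, and distribute $\mb k_0$ in proportion to $-\partial n/\partial E$. Then $\theta_{01}=\theta_{02}=\pi/4$. For $f=E$ we find $t_1\cdot X=t_2\cdot X=0$, $|t_0\cdot X|=3E_0/4$ and $|X|^2=\frac12\sum_iE_i^2$. The first variation of $Q$ at $f=E$ is therefore proportional to $\la E,\delta f\ra=\frac12\la S,\delta f\ra$. A multiple of $E$ is thus the exact maximizer, and both inequalities in Eq.~(\ref{eq:master}) are equalities.

\section{Consequences for $\eta$ and $\eta/s$}

For Beliaev--Landau collisions, Eq.~(\ref{eq:Bog}) shows that no amplitude yields the bosonic value in Eq.~(\ref{eq:BGL}). The ratio is always at least twice as large.

A similar comparison holds with the full one-loop integral of BGL. The Bogoliubov spectrum has $E\leq S\leq2E$. Integrating $S^2+2E^2\leq3SE$ gives $\la S,S\ra\la E,E\ra\leq\frac98\la S,E\ra^2$. Equation~(\ref{eq:Bog}) then implies
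\begin{align}
\eta\geq\tfrac{16}9\,\eta_1[\bar\gamma]
\end{align}
at every temperature, where $\eta_1$ is evaluated with the constant rate $\bar\gamma$.

The same estimate shows that the two sides of Eq.~(\ref{eq:sandwich}) would differ by a factor between $4$ and $9/2$ if $\gamma_\perp$ were constant. Any further gap comes only from the momentum dependence of $\gamma_\perp$. In this sense $\gamma_\perp$ is the rate that belongs in the $T/\gamma$ law.

\subsection{Low Temperature Limits}

For $T\ll\mu$ the two rates separate. Use the sine rule, Eqs.~(\ref{eq:rho}) and (\ref{eq:sums}), and $V^2\geq u_i^2\geq\mu/m$. These give $k_i^2/R^2\leq\rho E_i^2/\mu^2$ and
\begin{align}
w_i\leq\frac{\rho^2}{4(7+\rho^2)}\frac{E_j^2E_l^2}{\mu^4}\leq\frac9{64}\frac{E_j^2E_l^2}{\mu^4}.
\end{align}
Since $E_1E_2\leq E_0^2/4$ and $\sum_iE_i^2\geq\frac32E_0^2$, it follows that $\bar\gamma_\perp/\bar\gamma\leq\frac9{512}(E_*/\mu)^4$. Here $E_*^4$ is the mean of $E_0^4$ with weight $\sum_iE_i^2\,dW$. Equation~(\ref{eq:sandwich}) and $c\leq3s$ then give
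\begin{align}
\frac\eta s\geq\frac{128}{45}\left(\frac\mu{E_*}\right)^4\frac T{\bar\gamma}
\end{align}
for any amplitude. Whenever collisions at thermal energies dominate, $E_*$ is proportional to $T$. Equation~(\ref{eq:BGL}) is then too small by a factor of at least order $(\mu/T)^4$.

For the contact interaction $\bar\gamma\propto T^5$, and this lower bound has the known scaling $\eta\propto T^{-5}$ \cite{KD,Mannarelli}. The fourth power of the angle in the small-angle limit is familiar from work on helium, as is the use of a nearly conserved trial function \cite{Maris,Benin,Gurevich}. Equation~(\ref{eq:sandwich}) extends that picture to all angles and temperatures and supplies an upper bound.

For an $s$-wave gap and constant $\gamma$, Eq.~(\ref{eq:BCS}) tends to $\frac1{15}(E_F/\Delta)^2\,T/\gamma$ as $T\to0$. This is one quarter of the fermionic result in Eq.~(\ref{eq:BGL}), so the large prefactor found by BGL survives all vertex corrections. If the gap has line nodes, $\la E^2\ra_s$ is of order $T^2$. The ratio $\eta/s$ then exceeds $T/\gamma$ by a factor of at least order $(E_F/T)^2$.

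\subsection{BCS-BEC Crossover}

BGL argue that near unitarity $\eta$ is exponentially small at low $T$, while bosonic excitations contribute a power of $T$ to $s$ \cite{BGL}. The ratio $\eta/s$ would then become small. Phonon calculations already give a different result for a particular effective interaction \cite{Rupak}.

Equation~(\ref{eq:main}) settles the matter for every interaction with $N\leq4$. Suppose that the entropy is dominated by a bosonic branch with $E\propto k^z$, where $z=1$ for sound and $z=2$ for free pairs. Then $s/c\to z/3$, and
\begin{align}
\frac\eta s\gtrsim\frac z{15}\,\frac T{\bar\gamma},
\end{align}
with the inequality exact as $T\to0$. Excitations that carry entropy also carry stress, by Eq.~(\ref{eq:thermo}), and they cannot be counted in $s$ but omitted from $\eta$. Reaching the KSS value would require $\bar\gamma\geq(4\pi z/15)\,T$, which lies outside the quasi-particle regime. This does not conflict with the small values measured in the unitary gas \cite{Cao}. It shows that a small fermionic viscosity combined with the entropy of long-lived bosons cannot explain them.

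\section{Conclusions}

Within kinetic theory, the spectrum and the lifetime fix a sharp lower bound on the shear viscosity, and for isotropic increasing spectra with binary collisions they fix nothing more. The $T/\gamma$ law of BGL is therefore best read as the inequality (\ref{eq:main}). In that form it holds for every spectrum, statistics and temperature, with all vertex corrections, and its constant cannot be improved. Its inputs are the quasi-particle entropy, heat capacity and linewidths, so it can be applied without knowing the scattering amplitude.

The two standard superfluids obey stronger bounds. Fermionic superfluids keep the large factor set by $E_F$ for any gap function. In Bogoliubov superfluids with Beliaev--Landau collisions, the rate $\gamma_\perp$ controls $\eta$ from both sides. Whether a comparable bound holds when $\gamma\sim T$ remains open.

\end{document}
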